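\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[The error of nonintrusive shadowing]
{A short proof of the error bound for nonintrusive shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nonintrusive shadowing algorithm approximates the linear response of hyperbolic chaos by solving a least squares problem on one trajectory. For random objectives and perturbations, Ni bounded its error by three terms: the unstable contribution, the sampling error, and the error of the least squares solution. That proof follows several auxiliary sequences along each trajectory, and takes expectations afterwards.

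We give a short proof of the whole theorem, under the same assumptions. We take expectations first, and treat the error as one vector field moved by one operator. The least squares error is then bounded by squaring its $l^1$ norm, with no estimate at the last step of the trajectory.

The simpler argument is also sharper. It lowers the factor $(1-\lambda)^{-3}$ in the least squares error to $(1-\lambda)^{-2}$, where $\lambda$ is the rate of hyperbolicity, and this power is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A long trajectory of a chaotic system is extremely sensitive to the parameters, yet its averages often depend on them smoothly. The derivative of such an average, the linear response, is what gradient-based design needs from a chaotic simulation. It is commonly computed either from Ruelle's formula or by shadowing.

Ruelle's formula expresses the linear response of a hyperbolic attractor as a series \cite{Ruelle97,Ruelle03,Jiang}. The series is exact, but its integrands grow exponentially, so direct sampling is expensive \cite{Lea}. Later algorithms remove this growth, at the price of solving second-order tangent equations \cite{NiFast,CW}.

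Shadowing methods need only first-order equations. They look for the shadowing direction, $v$, which is the bounded solution of the tangent equation. Least squares shadowing approximates $v$ by the solution of smallest $l^2$ norm, and Wang proved that this approximation converges \cite{Wang}; related analyses cover flows \cite{Chater} and periodic boundary conditions \cite{Lasagna}. The nonintrusive algorithm of Ni and Wang \cite{NiWang} lowers the cost by searching only the $m$ unstable directions of the $M$-dimensional phase space. However, even the exact $v$ does not, in general, give the exact linear response \cite{Blonigan}.

The error analysis of nonintrusive shadowing is due to Ni \cite{Ni}. The main result, theorem~5 of that paper, holds under three statistical assumptions. It bounds the relative error on a trajectory of $K$ steps by three explicit terms, of orders $\sqrt{m/M}$, $K^{-1/2}$, and $K^{-1}$. Later work refers to \cite{Ni} for the convergence of the algorithm \cite{NiAdj}, and we know of no other proof.

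The last term takes the most work. Ni constructs a pivot solution, verifies that it is feasible, and dominates it by a stationary majorant. The peak values of two error sequences are bounded on each trajectory by weighted sums of the majorant, and these bounds are propagated along the trajectory. This takes three lemmas, after which the estimates are repeated in mean square.

This paper proves the theorem without those lemmas, by making two changes. First, we average before estimating. We regard all quantities as vector fields with one mean-square norm, in which the pushforward contracts stable fields and expands unstable ones. This removes the majorant, and it reduces the probabilistic computations to one trace identity. Second, we do not estimate the peak of the unstable error. If $a_k$ is the norm of that error at step $k$, and $b$ bounds the series defining $v$, then the whole argument is
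\[
 \Big(\sum_k a_k\Big)^2
 \;\le\; \frac{2C_1}{1-\lambda}\sum_k a_k^2
 \;\le\; \frac{2C_1}{1-\lambda}\, b\sum_k a_k ,
\]
where $C_1$ and $\lambda$ are the constants of hyperbolicity. The first inequality is exponential growth, and the second is the normal equation of least squares. Both \cite{Wang} and \cite{Ni} pay one factor $C_1/(1-\lambda)$ to bound the peak and another to sum the error, whereas we pay only once.

Several ingredients come from earlier work. The statements, the assumptions, and the division of the error into three terms are Ni's. Testing the normal equation against the unstable part of the error is due to Wang \cite{Wang}, and is also done in \cite{Ni}. The pushforward on vector fields is Mather's operator \cite{Mather}; it underlies \cite{Ruelle97}, and \cite{NiAdj} notes that the resulting shadowing operator can be defined on $L^2$. The variance bound for the sampling error is the standard one. Like \cite{Ni}, we take Ruelle's formulas as given; we use no result of \cite{Ni}.

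We proceed in the following order. Section~\ref{s:prep} recalls the algorithm and Ruelle's formula. Section~\ref{s:sys} identifies and bounds the systematic error of shadowing. Section~\ref{s:conv} bounds the two errors caused by a finite trajectory, and ends with the main result, theorem~\ref{t:main}. Each of our five theorems implies the theorem with the same number in the arXiv version of \cite{Ni}.

\section{Preparations}\label{s:prep}

\subsection{Hyperbolic systems and vector fields}
\hfill\vspace{0.1in}

Let $u_{k+1}=f(u_k,\gamma)$, where $f$ is a smooth family of diffeomorphisms of $\R^M$. We fix a base value of the parameter $\gamma$, write $\delta:=\partial/\partial\gamma$ at that value, and set $X:=\delta f\circ f^{-1}$. The setting is that of Ruelle's theorem: $f$ has a compact mixing axiom A attractor $\cT$, whose SRB measure $\rho$ is an invariant probability measure. For a smooth objective $\Phi$, we write $\Phi_{avg}:=\rho(\Phi)$, and denote by $\Phi_u$ the row vector $\partial\Phi/\partial u$.

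On $\cT$ there is a continuous invariant splitting $\R^M=V^+\oplus V^-$, with $\dim V^+=m$, and there are constants $C_1\ge1$ and $0<\lambda<1$ such that, for $n\ge0$,
\begin{equation}\label{e:hyp}
 |Df^{n}y|\le C_1\lambda^n|y|\quad (y\in V^-),\qquad
 |Df^{-n}y|\le C_1\lambda^n|y|\quad (y\in V^+).
\end{equation}
Here $|\cdot|$ is the Euclidean norm. Throughout the paper,
\[
 c:=\sum_{n\ge0}C_1\lambda^n=\frac{C_1}{1-\lambda}\ge1 .
\]
Let $P^\pm$ be the projections of the splitting, let $y^\pm:=P^\pm y$, and let $\alpha$ be the minimum over $\cT$ of the angle between $V^+$ and $V^-$. Since $|y|\ge\dist(y^\pm,V^\mp)\ge|y^\pm|\sin\alpha$, both projections have operator norm at most $1/\sin\alpha$.

The pushforward of a vector field $Y$ on $\cT$ is the vector field defined by
\[
 (f_*Y)(f(u)):=Df(u)\,Y(u).
\]
The operator $f_*$ is invertible and commutes with $P^\pm$.

\subsection{Nonintrusive shadowing}
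\hfill\vspace{0.1in}

Along a trajectory $u_k=f^k(u_0)$ in $\cT$, the tangent equation is
\begin{equation}\label{e:tan}
 y_{k+1}=Df(u_k)\,y_k+X(u_{k+1}),
\end{equation}
and the homogeneous equation is the same without $X$. The shadowing direction is the vector field
\begin{equation}\label{e:v}
 v:=\sum_{n\ge0}f_*^nX^- -\sum_{n\le-1}f_*^nX^+ .
\end{equation}
Both series converge uniformly by \eqref{e:hyp}. Telescoping gives $v-f_*v=X$, so $v(u_k)$ solves \eqref{e:tan}. Shadowing methods aim to compute $\rho(\Phi_uv)$.

The nonintrusive algorithm starts from the solution $v'$ of \eqref{e:tan} with $v'_0=0$. It adds the linear combination of $m$ homogeneous solutions that minimizes the $l^2$ norm over steps $0,\dots,K-1$. As in \cite[section~4]{Ni}, these $m$ solutions are taken to span $V^+$. The minimizer $v^N$ therefore solves \eqref{e:tan}, starts with $v^N_0\in V^+(u_0)$, and satisfies the normal equation
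\begin{equation}\label{e:normal}
 \sum_{k=0}^{K-1}\ip{v^N_k,w_k}=0
 \quad\text{for each homogeneous solution $w$ with } w_0\in V^+(u_0).
\end{equation}
The output of the algorithm is $\frac1K\sum_{k=0}^{K-1}\Phi_u(u_k)v^N_k$.

\subsection{Ruelle's formula}
\hfill\vspace{0.1in}

By the chain rule, $\ip{\grad(\Phi\circ f^n),Y}=(\Phi_uf_*^nY)\circ f^n$ for all $n\in\Z$. Since $\rho$ is invariant, this function has integral $\rho(\Phi_uf_*^nY)$. In this notation, Ruelle's theorem \cite{Ruelle97,Ruelle03,Jiang} says that $\Phi_{avg}$ is differentiable in $\gamma$, and its derivative is the convergent series
\begin{equation}\label{e:ruelle}
 \delta\Phi_{avg}=\sum_{n\ge0}\rho(\Phi_uf_*^nX).
\end{equation}
The same papers give the integration by parts on unstable manifolds,
\begin{equation}\label{e:ibp}
 \rho(\Phi_uf_*^nX^+)=-\rho\big((\Phi\circ f^n)\diverg^+_\sigma X^+\big),
\end{equation}
where $\diverg_\sigma^+$ is the divergence with respect to the conditional measures of $\rho$ on those manifolds. We need \eqref{e:ibp} only to read assumption~\ref{a2} in the form in which Ni states it.

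Following \cite{Ni}, the shadowing contribution and the unstable contribution are
\[
 \delta^{(1)}\Phi_{avg}:=\sum_{n\ge0}\rho(\Phi_uf_*^nX^-)-\sum_{n\le-1}\rho(\Phi_uf_*^nX^+),
 \qquad
 \delta\mu(\Phi):=\sum_{n\in\Z}\rho(\Phi_uf_*^nX^+).
\]
These series converge by \eqref{e:hyp} and \eqref{e:ruelle}, and the two contributions add up to $\delta\Phi_{avg}$.

\section{Systematic error of shadowing}\label{s:sys}

\subsection{Shadowing misses exactly the unstable contribution}
\hfill\vspace{0.1in}

\begin{theorem}\label{t:equal}
We have $\rho(\Phi_uv)=\delta^{(1)}\Phi_{avg}$, and hence $\delta\Phi_{avg}-\rho(\Phi_uv)=\delta\mu(\Phi)$.
\end{theorem}

\begin{proof}
Multiply the uniformly convergent series \eqref{e:v} by $\Phi_u$, and integrate term by term.
\end{proof}

\subsection{Statistical assumptions and the mean-square norm}
\hfill\vspace{0.1in}

Now let $\Phi$ and $X$ be random, with smooth realizations, while the base map $f$ stays fixed. Let $\E$ denote the expectation over $(\Phi,X)$. For a random function or vector field $g$ on $\cT$, define
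\[
 \|g\|:=\big(\E\,\rho(|g|^2)\big)^{1/2}.
\]
Quantities computed on a trajectory are regarded as functions of $u_0$. Invariance of $\rho$ gives $\|g\circ f\|=\|g\|$, and Jensen's inequality gives $\|\rho(g)\|\le\|g\|$. Squaring and averaging \eqref{e:hyp}, we get, for every random vector field $Y$ and $n\ge0$,
\begin{equation}\label{e:hypnorm}
 \|f_*^nY^-\|\le C_1\lambda^n\|Y^-\|,\qquad
 \|f_*^{-n}Y^+\|\le C_1\lambda^n\|Y^+\|.
\end{equation}

The first two assumptions of \cite{Ni} are as follows.

\begin{assumption}\label{a1}
At each point $u$, both $X(u)$ and $\Phi_u(u)^T$ are standard Gaussian vectors in $\R^M$. Along each trajectory, the two sequences $\{X(u_n)\}_{n\in\Z}$ and $\{\Phi_u(u_n)\}_{n\in\Z}$ are independent of each other.
\end{assumption}

\begin{assumption}\label{a2}
There are constants $C_2\ge1$ and $0<\kappa_2<1$ such that, almost surely, for all $n\ge0$,
\[
 \big|\rho\big((\Phi\circ f^n)\diverg^+_\sigma X^+\big)\big|
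 \le C_2\kappa_2^n\,\rho(|\Phi_uX^+|).
\]
\end{assumption}

We call a random vector field $Y$ \emph{admissible} if $Y(u)$ is a measurable function of $u$ and of the values of $X$ on the trajectory through $u$. For example, $f_*^nX^\pm$ and $v$ are admissible.

\begin{lemma}\label{l:iso}
Under assumption~\ref{a1}, $\|\Phi_uY\|=\|Y\|$ for every admissible $Y$. In particular, $\|\Phi_uX\|=\|X\|=\sqrt M$. Moreover,
\[
 \|X^+\|\le\frac{\sqrt m}{\sin\alpha},\qquad
 \|X^-\|\le\frac{\sqrt{M-m}}{\sin\alpha}.
\]
\end{lemma}

\begin{remark*}
The proof uses the Gaussian law only through its second moments, so the same is true of all results below.
\end{remark*}

\begin{proof}
If $\E\,\xi\xi^T=I$ and the matrix $B$ is independent of the vector $\xi$, then $\E|B\xi|^2=\E\tr(B^TB)$. Fix $u$. Taking $\xi=\Phi_u^T$ and $B=Y^T$ gives $\E(\Phi_uY)^2=\E|Y|^2$. Taking $\xi=X$ and $B=P^\pm$ gives $\E|X^\pm|^2\le\dim V^\pm/\sin^2\alpha$, because $P^\pm$ has rank $\dim V^\pm$ and norm at most $1/\sin\alpha$. Now integrate over $u$.
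\end{proof}

\subsection{Bounding the unstable contribution}
\hfill\vspace{0.1in}

\begin{theorem}[systematic error]\label{t:sys}
Under assumptions~\ref{a1} and~\ref{a2},
\[
 \frac{\|\delta\mu(\Phi)\|}{\|\Phi_uX\|}
 \le\frac1{\sin\alpha}\Big(c+\frac{C_2\kappa_2}{1-\kappa_2}\Big)\sqrt{\frac mM}.
\]
\end{theorem}

\begin{proof}
By Jensen's inequality and lemma~\ref{l:iso},
\[
 \|\rho(\Phi_uf_*^nX^+)\|\le
 \begin{cases}
 \|f_*^nX^+\|\le C_1\lambda^{-n}\|X^+\|, & n\le0,\\
 C_2\kappa_2^n\|\Phi_uX^+\|=C_2\kappa_2^n\|X^+\|, & n\ge1.
 \end{cases}
\]
The first line uses \eqref{e:hypnorm}, and the second uses \eqref{e:ibp} and assumption~\ref{a2}. Sum over $n$, and insert $\|X^+\|\le\sqrt m/\sin\alpha$ and $\|\Phi_uX\|=\sqrt M$.
\end{proof}

\section{Convergence of the nonintrusive algorithm}\label{s:conv}

\subsection{The error as a vector field}
\hfill\vspace{0.1in}

We record the error at step $k$ as a function of the current point $u_k$. That is, for $0\le k<K$, we define the vector field $e_k$ on $\cT$, and the resulting error in the output, by
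\[
 e_k(u_k):=v^N_k-v(u_k),\qquad
 \tilde e^N:=\frac1K\sum_{k=0}^{K-1}(\Phi_ue_k)\circ f^k .
\]
By \eqref{e:hypnorm}, the norms of the terms in \eqref{e:v} add up to at most
\[
 b:=c\,(\|X^-\|+\|X^+\|).
\]
Hence $v$, and every subseries of \eqref{e:v}, has norm at most $b$.

For fixed $K$, the solution $v^N$ is obtained from $v'$ by an orthogonal projection that depends continuously on $u_0$. So it is linear in $X(u_1),\dots,X(u_{K-1})$, with coefficients that are continuous, and thus bounded, on $\cT$. It follows that each $e_k$ is admissible, and has finite norm under assumption~\ref{a1}.

\subsection{Convergence to the shadowing direction}
\hfill\vspace{0.1in}

The key fact is that the $l^1$ and $l^2$ norms of an exponentially growing sequence are comparable, whatever its length.

\begin{lemma}\label{l:square}
If $a_0,\dots,a_{K-1}\ge0$ satisfy $a_k\le C_1\lambda^{l-k}a_l$ whenever $k\le l$, then $(\sum_k a_k)^2\le2c\sum_k a_k^2$.
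\end{lemma}

\begin{proof}
$(\sum_k a_k)^2\le2\sum_l a_l\sum_{k\le l}a_k\le2c\sum_l a_l^2$.
\end{proof}

\begin{theorem}[least squares error]\label{t:ls}
Under assumption~\ref{a1}, for every $K\ge1$,
\[
 \frac{\|\tilde e^N\|}{\|\Phi_uX\|}
 \le\frac1{K\|X\|}\sum_{k=0}^{K-1}\|e_k\|
 \le\frac{\sqrt{13}\,c^2}{K\sin\alpha}.
\]
\end{theorem}

\begin{proof}
The first inequality holds because $\|\Phi_ue_k\|=\|e_k\|$ by lemma~\ref{l:iso}.

Both $v^N_k$ and $v(u_k)$ solve \eqref{e:tan}, so $e_k=f_*^ke_0$. Since $v^N_0\in V^+$, we have $e_0^-=-v^-$, and hence
\begin{equation}\label{e:tail}
 e_k^-=-\sum_{n\ge k}f_*^nX^- .
\end{equation}
Thus $\|e_k^-\|\le c\lambda^k\|X^-\|$. Also, $v+e_k^-$ is a subseries of \eqref{e:v}, so $\|v+e_k^-\|\le b$.

On each trajectory, $w_k=e_k^+(u_k)$ is a homogeneous solution in $V^+$. With this choice, \eqref{e:normal} reads
\begin{equation}\label{e:test}
 \sum_k|e_k^+|^2(u_k)=-\sum_k\ip{v+e_k^-,\,e_k^+}(u_k).
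\end{equation}
Set $a_k:=\|e_k^+\|$. Averaging \eqref{e:test} and using Cauchy--Schwarz gives $\sum a_k^2\le b\sum a_k$. Since $e_k^+=f_*^{k-l}e_l^+$, inequality \eqref{e:hypnorm} shows that lemma~\ref{l:square} applies, so
\[
 \Big(\sum_k a_k\Big)^2\le2c\sum_k a_k^2\le2cb\sum_k a_k,
 \qquad\text{and hence}\qquad \sum_k a_k\le2cb .
\]
Adding the stable part, and using $1/(1-\lambda)\le c$, we get
\[
 \sum_k\|e_k\|\le c^2\big(3\|X^-\|+2\|X^+\|\big)
 \le c^2\,\frac{3\sqrt{M-m}+2\sqrt m}{\sin\alpha}
 \le\frac{c^2\sqrt{13M}}{\sin\alpha}.\qedhere
\]
\end{proof}

The field $v+e_k^-$ coincides with Ni's pivot solution, but we needed only its norm, which can be read from \eqref{e:v}.

The rest of this subsection is not used for the main theorem. We first note that the same argument works for one fixed $X$ on one trajectory. Put $r:=\max_\cT|X|/\sin\alpha$, and take $a_k=|e_k^+(u_k)|$. Then $|e_k^-|\le c\lambda^kr$, and every subseries of \eqref{e:v} is bounded pointwise by $b':=(1+\lambda)cr$. Equation \eqref{e:test} and lemma~\ref{l:square} give $\sum a_k\le2cb'$, and then $a_{K-1}^2\le b'\sum a_k\le2cb'^2$. Together with $a_k\le C_1\lambda^{K-1-k}a_{K-1}$, this yields
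\[
 \sum_{k}|e_k(u_k)|\le(3+2\lambda)c^2r,\qquad
 |e_k(u_k)|\le4C_1c^{3/2}r\,\lambda^{\min(k,K-1-k)}.
\]
Since $3+2\lambda\le3c$, these imply the deterministic bounds in \cite[lemma~5]{Ni}.

\begin{example*}[a slow stable direction]
The factor $K^{-1}(1-\lambda)^{-2}$ in theorem~\ref{t:ls} cannot be improved. Let $h$ have a mixing hyperbolic attractor in $\R^{M-1}$, with constants $C_1,\lambda_0,\alpha$. For $\lambda_0\le\lambda<1$, the map $f(x,z):=(h(x),\lambda z)$ on $\R^{M-1}\times\R$ has one with constants $C_1,\lambda,\alpha$. Let $X$ and $\Phi_u$ be constant in space, and given by independent standard Gaussian vectors.

Vectors in $V^+$ have no $z$-component. So, by \eqref{e:tail}, the $z$-component of $e_k$ is $-\lambda^kX^z/(1-\lambda)$, where $X^z$ is the $z$-component of $X$. Since $\Phi_u$ is constant, lemma~\ref{l:iso} gives
\[
 \|\tilde e^N\|=\Big\|\frac1K\sum_k e_k\circ f^k\Big\|
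 \ge\frac{1-\lambda^K}{K(1-\lambda)^2}.
\]
For $K\ge1/(1-\lambda)$, this matches the upper bound up to a factor that depends only on $M$, $C_1$, and $\alpha$. \qed
\end{example*}

\subsection{Sampling error and total error}
\hfill\vspace{0.1in}

It remains to compare the average of $g:=\Phi_uv$ on a finite trajectory with its integral. Define
\[
 \tilde e^S:=\rho(g)-\frac1K\sum_{k=0}^{K-1}g\circ f^k .
\]
The third assumption of \cite{Ni} concerns the correlations of $g$.

\begin{assumption}\label{a3}
There are constants $C_3\ge1$ and $0<\kappa_3<1$ such that, almost surely, for all $n\ge0$,
\[
 \big|\rho\big((g\circ f^n)\,g\big)-\rho(g)^2\big|\le C_3\kappa_3^n\,\rho(g^2).
\]
\end{assumption}

\begin{theorem}[sampling error]\label{t:sample}
Under assumptions~\ref{a1} and~\ref{a3},
\[
 \frac{\|\tilde e^S\|}{\|\Phi_uX\|}\le\frac{2c}{\sin\alpha}\sqrt{\frac{C_3}{K(1-\kappa_3)}} .
\]
\end{theorem}

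\begin{proof}
Expanding the square and using the invariance of $\rho$,
\[
 \rho\big((\tilde e^S)^2\big)
 \le\frac1{K^2}\sum_{k,l=0}^{K-1}C_3\kappa_3^{|k-l|}\rho(g^2)
 \le\frac{2C_3}{K(1-\kappa_3)}\,\rho(g^2).
\]
Take expectations, and use $\|g\|=\|v\|\le b\le c\sqrt{2M}/\sin\alpha$, which follows from lemma~\ref{l:iso}.
\end{proof}

\begin{theorem}[total error]\label{t:main}
Under assumptions~\ref{a1}, \ref{a2}, and~\ref{a3}, for every $K\ge1$,
\begin{align*}
 &\Big\|\delta\Phi_{avg}-\frac1K\sum_{k=0}^{K-1}\Phi_u(u_k)v^N_k\Big\|
 \le\|\delta\mu(\Phi)\|+\|\tilde e^S\|+\|\tilde e^N\|\\
 &\qquad\le\frac{\|\Phi_uX\|}{\sin\alpha}\left[
 \Big(c+\frac{C_2\kappa_2}{1-\kappa_2}\Big)\sqrt{\frac mM}
 +2c\sqrt{\frac{C_3}{K(1-\kappa_3)}}
 +\frac{\sqrt{13}\,c^2}{K}\right],
\end{align*}
where $c=C_1/(1-\lambda)$ and $\|\Phi_uX\|=\sqrt M$.
\end{theorem}

\begin{remark*}
The bound in \cite{Ni} has the same first term. It has $2\sqrt2\,c$ in place of $2c$ in the second term, and $4c^3$ in place of $\sqrt{13}\,c^2$ in the third. Since $c\ge1$, it follows from ours term by term.
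\end{remark*}

\begin{proof}
By theorem~\ref{t:equal}, the quantity inside the first norm is $\delta\mu(\Phi)+\tilde e^S-\tilde e^N$. Apply the triangle inequality and theorems~\ref{t:sys}, \ref{t:sample}, and~\ref{t:ls}.
\end{proof}

\section{Conclusions}

Given Ruelle's formula, the error analysis of nonintrusive shadowing needs only a trace identity, geometric series, and the inequality of lemma~\ref{l:square}. For computations, the sharper constant means that the bound on the least squares error falls below the bound on the sampling error on shorter trajectories, especially when hyperbolicity is weak. We have kept the hypotheses of \cite{Ni}, including that the homogeneous solutions span the unstable subspace from the first step. The systematic error does not decrease with the length of the trajectory; when it matters, the unstable contribution should be computed separately, for example as in \cite{NiFast,CW}.

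\end{document}
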